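\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
 {\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\P{{\mathcal P}}
\def\W{{\mathcal W}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\CP{{C([0,T];\P(\R^d))}}
\def\TV{d_{\mathrm{TV}}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}

\title[An observation threshold for mean field games]{A logarithmic observation threshold for the closed-loop mean field game limit}
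\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a mean field game has several equilibria, the closed-loop Nash equilibria of the $n$-player games are known to accumulate at weak mean field equilibria. These are random, and they need not be mixtures of solutions of the classical mean field game. We show that the appearance of this randomness is governed by how much the players observe, and that the threshold is $\log n$. Suppose each player's state is observed by at most $k_n$ others. If $k_n=o(\log n)$, then on every observation network the limits of approximate closed-loop equilibria are exactly the classical, deterministic equilibria. No uniqueness, monotonicity, or regularity of the strategies is assumed. If $k_n/\log n\to\infty$ and the network is a good expander, such as a random regular graph, then the limits are exactly the weak equilibria, and no external signal or common noise is needed to reach them. The first result rests on an entropy inequality for diffusions with bounded measurable interactions. The second rests on a protocol by which the players toss a common coin in vanishing time.
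\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $n$ players whose states follow
\[
dX^i_t=b(t,X^i_t,\mu^n_t,\alpha^i(t,\bm X))\,dt+dW^i_t,\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{X^j_t},
\]
with independent Brownian motions and i.i.d.\ initial states. Player $i$ chooses the feedback $\alpha^i$ so as to maximize
\[
\E\left[\int_0^Tf(t,X^i_t,\mu^n_t,\alpha^i(t,\bm X))\,dt+g(X^i_T,\mu^n_T)\right].
\]
The theory of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC} predicts that, in equilibrium, $\mu^n$ is close to a deterministic flow which is reproduced by a single player's best response to it. Such a flow is a \emph{strong mean field equilibrium} (MFE). It is the object described by the usual forward-backward PDE system.

For closed-loop strategies this prediction has been justified in restricted situations. The early results \cite{LL,Feleqi} allow a player to observe only her own state. The master equation method \cite{CDLL} allows full observation, but it forces the MFE to be unique. The set value approach of \cite{IZ} requires, in continuous time, feedbacks which are Lipschitz uniformly in $n$. Outside such situations the prediction can fail, as random limits do occur \cite{CDFP}. The general theorem is due to Lacker \cite{L20}, following \cite{L16,Fischer} for open-loop controls. It states that every limit is a \emph{weak MFE}, a random flow which acts on the players as a common noise of their own making. A weak MFE need not even be a mixture of strong ones.

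This leaves two questions. When is the classical deterministic model the correct limit of closed-loop equilibria, if uniqueness fails? And when are all of the weak MFE really needed? The second question was raised in \cite{L20}. Lacker and Le Flem \cite{LLF} reach every weak MFE by giving the players an external public signal, and Djete \cite{Djete} does so in the presence of a nondegenerate common noise.

We answer both questions in terms of the players' information. Keep the dynamics and payoffs above, but let player $i$ observe only the trajectories of a set $N_i$ of other players, in addition to her own. Her strategy is any nonanticipative measurable function of what she observes. Let $k_n$ be the largest number of players who observe any one player. The distributed strategies of \cite{LL,Feleqi} correspond to $k_n=0$, and the game of \cite{L20} is played on the complete graph. Our main results locate the transition between these two theories.
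\begin{itemize}
\item If $k_n=o(\log n)$, then on \emph{every} network the limits of approximate Nash equilibria are exactly the strong MFE (Theorem \ref{th:sparse}). In fact $k_n\le c\log n$ suffices, for an explicit $c>0$.
\item If $k_n/\log n\to\infty$, then on expanders of near-optimal spectral gap the limits are exactly the weak MFE (Theorem \ref{th:dense} and Corollary \ref{co:threshold}), provided that the control has a nondegenerate effect on the drift.
\end{itemize}
The first statement derives the classical mean field game from equilibria in which the players react to one another, with no assumption of uniqueness and no restriction on the form of these reactions. The second shows that slightly more than $\log n$ observations per player already produce all of the weak equilibria. The transition has nothing to do with connectivity: on a regular expander of degree $\sqrt{\log n}$ every player can influence every other, and yet the limit is deterministic.

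The reason for the threshold is that a population in which each player has $k$ observers can amplify its own fluctuations at an exponential rate of order $k$, and no faster. The fluctuations start out polynomially small in $n$. Macroscopic randomness therefore takes a time of order $(\log n)/k$ to appear. Theorem \ref{th:LLN} proves the upper bound on the rate for arbitrary strategies, and Proposition \ref{pr:coin} constructs strategies which create randomness in vanishing time.

The upper bound uses the hierarchy of relative entropies introduced by Lacker \cite{L23} and extended to non-exchangeable systems by Lacker, Yeung and Zhou \cite{LYZ}. Those papers compare a system with weak pairwise interactions to a product measure. Here each interaction may be of order one, and the hierarchy is used to compare the system with an arbitrary change of measure of itself. The resulting inequality is a dynamic relative of Finner's inequality \cite{Finner}, and the heuristic behind it goes back to Evans and Schulman \cite{ES}. The idea of reaching a weak MFE through a public signal is from \cite{LLF}, and the idea of letting the players manufacture a signal is that of jointly controlled lotteries \cite{AM}. Our protocol is a noisy form of majority dynamics, for which see \cite{MNT,SS}. Finally, in the literature on network games, such as \cite{LS,NT,CR}, the graph determines the payoffs. Here it determines only the information, so that one and the same mean field game is relevant on both sides of the threshold.

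Section \ref{se:main} states the assumptions and results. Section \ref{se:entropy} proves the entropy inequality and the law of large numbers that follows from it. Section \ref{se:limits} identifies the limit points in both regimes. Section \ref{se:coin} constructs the common coin, and Section \ref{se:converse} uses it to build $n$-player equilibria.

\section{Setup and main results}\label{se:main}

Fix $T>0$ and $d\ge1$. Write $[n]=\{1,\dots,n\}$ and $\C^d=C([0,T];\R^d)$. For a Polish metric space $E$, we metrize weak convergence on $\P(E)$ by the Wasserstein distance $\W$ with cost $1\wedge\mathrm{dist}$. With $H$ denoting relative entropy and $\TV(\nu,\nu')=\sup_B|\nu(B)-\nu'(B)|$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\W(\nu,\nu')^2\le\TV(\nu,\nu')^2\le\tfrac12H(\nu\,|\,\nu').
\end{equation}
If $E_0,\dots,E_N$ is a Borel partition of $E$ and $E_1,\dots,E_N$ have diameter at most $\delta$, then an optimal coupling of the cell indices shows that
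\begin{equation}\label{eq:partition}
\W(\nu,\nu')\le\delta+\nu'(E_0)+\frac12\sum_{j=0}^N|\nu(E_j)-\nu'(E_j)|.
\end{equation}

A law on path space \emph{has drift} $\beta$ if $X_t-X_0-\int_0^t\beta_s\,ds$ is a Brownian motion under it, where $X$ is the canonical process and $\beta$ is progressively measurable. A bounded drift and an initial law determine a unique law. We use Girsanov's theorem in the following form \cite{Leonard}. Suppose $P$ has a bounded drift $\beta$. Then $H(Q\,|\,P)<\infty$ if and only if $Q$ has a drift $\beta+u$ for which the right-hand side below is finite, and in that case
\begin{equation}\label{eq:girsanov}
H(Q\,|\,P)=H(Q_0\,|\,P_0)+\frac12\E^Q\int_0^T|u_t|^2\,dt .
\end{equation}
Here $Q_0$ and $P_0$ are the initial laws.

The data of the game are an action set $A$, an initial law $\lambda\in\P(\R^d)$, and functions $(b,f):[0,T]\times\R^d\times\P(\R^d)\times A\to\R^d\times\R$ and $g:\R^d\times\P(\R^d)\to\R$. The following assumption holds throughout. Its first three parts are the hypotheses of the limit theorem of \cite{L20}.

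\begin{assumption}{\textbf A}\label{as:A}\
\begin{enumerate}[({A}.1)]
\item $A$ is a compact convex subset of a normed space.
\item $b$, $f$ and $g$ are bounded and continuous. We write $M=\sup|b|$.
\item The set $\{(b(t,x,m,a),z):a\in A,\ z\le f(t,x,m,a)\}$ is convex for each $(t,x,m)$.
\item $\int|x|\,\lambda(dx)<\infty$, and $|b(t,x,m,a)-b(t,x,m',a)|\le L\,\W(m,m')$ for a constant $L$.
\end{enumerate}
\end{assumption}

Above the threshold we also need the players to be able to signal to their observers.

\begin{assumption}{\textbf B}\label{as:B}
There are $a^+,a^-\in A$, a unit vector $e\in\R^d$ and $c>0$ such that $b(\cdot,\cdot,\cdot,a^\pm)$ are Lipschitz in $(t,x,m)$ and
\[
e\cdot\big(b(t,x,m,a^+)-b(t,x,m,a^-)\big)\ge2c\qquad\text{for all }(t,x,m).
\]
\end{assumption}

For example, Assumption \ref{as:B} holds if $b=b_0(t,x,m)+a$, with $b_0$ Lipschitz and $A\subset\R^d$ not a singleton.

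\subsection{The $n$-player games}

An \emph{observation network} is a family $G=(N_1,\dots,N_n)$ of sets $N_i\subset[n]\setminus\{i\}$. It may be directed. Its \emph{audience size} is
\[
k(G)=\max_{j\in[n]}\#\{i:j\in N_i\}.
\]
A \emph{control} is a progressively measurable map $[0,T]\times(\C^d)^n\to A$. Let $\A_i(G)$ be the set of controls which depend only on the paths $x^j$ with $j\in N_i\cup\{i\}$. For a vector of controls $\bm\alpha$, let $\PP^{\bm\alpha}$ be the law on $(\C^d)^n$ with initial law $\lambda^{\otimes n}$ under which $X^i$ has drift $b(t,X^i_t,\mu^n_t,\alpha^i(t,\bm X))$. Set
\[
J^n_i(\bm\alpha)=\E^{\PP^{\bm\alpha}}\left[\int_0^Tf(t,X^i_t,\mu^n_t,\alpha^i(t,\bm X))\,dt+g(X^i_T,\mu^n_T)\right].
\]
We write $\mu^n[\bm\alpha]$ for the flow $\mu^n$ under $\PP^{\bm\alpha}$, and $(\beta,\bm\alpha^{-i})$ for the vector in which $\alpha^i$ is replaced by $\beta$.

\begin{definition}
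An \emph{$\epsilon$-Nash equilibrium on $G$} is a vector $\bm\alpha\in\prod_i\A_i(G)$ such that $J^n_i(\bm\alpha)\ge J^n_i(\beta,\bm\alpha^{-i})-\epsilon$ for all $i\in[n]$ and $\beta\in\A_i(G)$. Given networks $G_n$ on $[n]$, an \emph{equilibrium sequence} is a sequence $\bm\alpha^n$ of $\epsilon_n$-Nash equilibria on $G_n$ with $\epsilon_n\to0$.
\end{definition}

When all of the $N_i$ are nonempty, let $\mathsf P$ be the stochastic matrix $\mathsf P_{ij}=1_{\{j\in N_i\}}/|N_i|$. Let $\Pi$ be the matrix with all entries $1/n$. We measure expansion by
\[
\rho(G)=n^{-1/2}+\|\mathsf P-\Pi\|_{\ell^2\to\ell^2}.
\]
Row $i$ of $\mathsf P-\Pi$ has squared norm $1/|N_i|-1/n$, so
\begin{equation}\label{eq:degree}
1/|N_i|\le\rho(G)^2\qquad\text{for all }i.
\end{equation}

\subsection{The mean field game}

A Borel function $\beta:[0,T]\times\R^d\times\CP\to A$ is \emph{semi-Markov} if $\beta(t,x,m)$ depends on $m$ only through $(m_s)_{s\le t}$. For a flow $m$, let $P^{m,\beta}$ be the law of the solution of
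\[
dX_t=b(t,X_t,m_t,\beta(t,X_t,m))\,dt+dW_t,\qquad X_0\sim\lambda,
\]
and let
\[
j(m,\beta)=\E^{P^{m,\beta}}\left[\int_0^Tf(t,X_t,m_t,\beta(t,X_t,m))\,dt+g(X_T,m_T)\right].
\]
For a random flow $\mu$, set $J_\mu(\beta)=\E[j(\mu,\beta)]$.

\begin{definition}
A $\CP$-valued random variable $\mu$ is a \emph{weak MFE} if there is a semi-Markov $\alpha^*$ which maximizes $J_\mu$ over all semi-Markov functions and satisfies, almost surely, $\mu_t=P^{\mu,\alpha^*}\circ X_t^{-1}$ for all $t$. A deterministic weak MFE is a \emph{strong MFE}.
\end{definition}

These are Definitions 2.3 and 2.5 of \cite{L20}, written conditionally on $\mu$ by means of Remark 3.8 and Appendix A there.

\subsection{Limit theorems}

Our first theorem concerns the regime of little information.

\begin{theorem}\label{th:sparse}
Suppose Assumption \ref{as:A} holds, and let $G_n$ be any networks such that
\begin{equation}\label{eq:sparse}
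\limsup_{n\to\infty}\frac{M^2T\,k(G_n)}{\log n}<\frac1{2d+4}.
\end{equation}
\begin{enumerate}[(a)]
\item For every equilibrium sequence, $\mu^n[\bm\alpha^n]$ is tight in $\CP$. Every limit in law is deterministic and is a strong MFE.
\item For every strong MFE $m$ there is an equilibrium sequence with $\mu^n[\bm\alpha^n]\to m$ in probability.
\end{enumerate}
\end{theorem}

Part (b) is essentially \cite[Theorem 2.11]{L20} and is included to complete the characterization. The second theorem concerns the other side of the threshold.

\begin{theorem}\label{th:dense}
Suppose Assumptions \ref{as:A} and \ref{as:B} hold, and let $G_n$ be networks such that
\begin{equation}\label{eq:dense}
\lim_{n\to\infty}\rho(G_n)^2\log n=0.
\end{equation}
\begin{enumerate}[(a)]
\item For every equilibrium sequence, $\mu^n[\bm\alpha^n]$ is tight in $\CP$. Every limit in law is a weak MFE.
\item For every weak MFE $\mu$ there is an equilibrium sequence with $\mu^n[\bm\alpha^n]\to\mu$ in law.
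\end{enumerate}
\end{theorem}

The equilibria in both parts (b) remain approximate equilibria if a deviating player may observe everyone. The complete graph satisfies \eqref{eq:dense}, so Theorem \ref{th:dense}(b) contains a converse to \cite[Theorem 2.7]{L20} under our assumptions. For regular expanders, the two theorems meet.

\begin{corollary}\label{co:threshold}
Suppose Assumptions \ref{as:A} and \ref{as:B} hold. Let $G_n$ be a $k_n$-regular undirected graph whose adjacency eigenvalues, apart from the top one, are $O(\sqrt{k_n})$ in absolute value. Then the limits in law of equilibrium sequences are
\[
\begin{cases}
\text{exactly the strong MFE},&\text{if }k_n/\log n\to0,\\
\text{exactly the weak MFE},&\text{if }k_n/\log n\to\infty.
\end{cases}
\]
\end{corollary}

Indeed, here $k(G_n)=k_n$ and $\rho(G_n)^2=O(1/k_n)$. The eigenvalue condition holds with high probability for uniformly random regular graphs of degree $3\le k_n\le n/2$; see \cite{CGJ,TY}.

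Behind Theorem \ref{th:sparse} is a law of large numbers which makes no use of the Nash property.

\begin{theorem}\label{th:LLN}
Suppose Assumption \ref{as:A} holds. Let $G$ be a network on $[n]$ with audience size $k$, and let $\bm\alpha\in\prod_i\A_i(G)$. There is a deterministic flow $m^{\bm\alpha}$ such that, for every $Q\in\P((\C^d)^n)$ and $t\in[0,T]$,
\begin{equation}\label{eq:LLN}
\E^Q\big[\W(\mu^n_t,m^{\bm\alpha}_t)^2\big]\le Ce^{2M^2kt}\left(n^{-1/(d+2)}+\frac{H(Q\,|\,\PP^{\bm\alpha})}n\right).
\end{equation}
The constant $C$ depends only on $d$, $T$, $M$, $L$ and the first moment of $\lambda$.
\end{theorem}

A unilateral deviation has entropy at most $2M^2T$. Under \eqref{eq:sparse}, therefore, no single player can move the empirical measure. With full observation this is true only on average over the players \cite[Section 2.6]{L20}.

\subsection{Sharpness and scope}

Take $d=1$, $A=[-1,1]$, $\lambda=\delta_0$, $b=a$, $f=0$, and
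\[
g(x,m)=\tanh(x)\int\tanh\,dm .
\]
Both assumptions hold. Let $S$ be a fair random sign, and let $\mu_t$ be the normal law with mean $St$ and variance $t$. The control $\alpha^*(t,x,m)=\sgn\int\tanh\,dm_t$ equals $S$ for $t>0$. It is optimal because $Sg(\cdot,\mu_T)$ is increasing. Thus $\mu$ is a weak MFE, and it is random at every positive time.

If $k(G_n)=O(\log n)$ along a subsequence, then \eqref{eq:LLN} makes every limit along that subsequence deterministic on some initial time interval, so $\mu$ is not reached. In this game, on the graphs of Corollary \ref{co:threshold}, every weak MFE is thus the limit of an equilibrium sequence \emph{if and only if} $k_n/\log n\to\infty$.

\begin{remark}
What matters is how many players observe a given player, and not how many she observes. If everyone observes player $1$ and nobody else, then the first increment of $X^1$ is already a public coin. In the other direction, Theorem \ref{th:sparse} allows some players to observe the entire population.
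\end{remark}

\begin{remark}
Parts (a) apply to exact equilibria whenever these exist. Parts (b) produce approximate equilibria, and the strategies in Theorem \ref{th:dense}(b) use memory. We do not address the existence of exact equilibria under partial observation. Nor do we determine the set of limits when $k_n/\log n$ tends to a constant too large for \eqref{eq:sparse}.
\end{remark}

\subsection{Ideas of the proofs}

A coupling argument for Theorem \ref{th:LLN} would ask how many players can be affected by a change in one trajectory. Since the strategies are only measurable, all $k$ observers may react fully. Over a time $\tau$, each reaction changes the law of the observer's path by about $\sqrt\tau$ in total variation. This suggests a growth rate $k^2$. In relative entropy the same reaction costs only $\tau$, which gives the correct rate $k$. We implement this by bounding the entropies of the marginals on all subsets of players at once. Conditioning on a coarse version of $\mu^n_t$ then converts the entropy inequality into concentration.

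For Theorem \ref{th:dense}(b), each player repeatedly transmits an amplified average of what her neighbors transmitted. A round of length slightly above $1/k$ is enough to read this average. The population mean is unstable under these dynamics, and expansion damps all other modes. After $O(\log n)$ rounds everyone agrees on a sign. The whole procedure takes vanishing time, so no player can manipulate it and no player minds taking part. A symmetry built into the encoding makes the sign fair, whatever the function $b$. Repeated tosses then generate the randomness of a weak MFE at the times when it is needed.

\section{An entropy inequality and the law of large numbers}\label{se:entropy}

For a law $Q$ on $(\C^d)^n$ and $S\subset[n]$, let $Q^S_{[t]}$ be the law of $(X^i_s)_{i\in S,\,s\le t}$. Let $\F^S_t$ be the $\sigma$-field generated by these variables. We write $Q^i_{[t]}$ when $S=\{i\}$.

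\subsection{Approximate subadditivity of entropy}

\begin{theorem}\label{th:entropy}
Let $G$ have audience size $k$, and set $\kappa=2M^2k$. Let $P$ have initial law $\lambda^{\otimes n}$ and drift $(\beta^1,\dots,\beta^n)$, where $|\beta^i|\le M$ and $\beta^i$ depends only on the paths indexed by $N_i\cup\{i\}$. Suppose $H(Q\,|\,P)<\infty$, and let $\beta+u$ be the drift of $Q$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:entropy}
\sum_{i=1}^nH(Q^i_{[t]}\,|\,P^i_{[t]})\le e^{\kappa t}H(Q_0\,|\,\lambda^{\otimes n})+\int_0^te^{\kappa(t-s)}\,\E^Q|u_s|^2\,ds .
\end{equation}
In particular, $\sum_iH(Q^i_{[T]}\,|\,P^i_{[T]})\le2e^{\kappa T}H(Q\,|\,P)$.
\end{theorem}

\begin{proof}
Set $h_S(t)=H(Q^S_{[t]}\,|\,P^S_{[t]})$ and $e_i(t)=\E^Q|u^i_t|^2$.

\smallskip\noindent\textbf{Step 1.} We first derive the hierarchy, following \cite{L23,LYZ}. In the filtration $(\F^S_t)$, the coordinate $i\in S$ has drift $\E^P[\beta^i_t\,|\,\F^S_t]$ under $P$ and drift $\E^Q[\beta^i_t+u^i_t\,|\,\F^S_t]$ under $Q$. By \eqref{eq:girsanov}, $h_S$ is absolutely continuous, and for a.e.\ $t$,
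\begin{align*}
h_S'(t)&=\frac12\sum_{i\in S}\E^Q\Big|\E^Q[\beta^i_t+u^i_t\,|\,\F^S_t]-\E^P[\beta^i_t\,|\,\F^S_t]\Big|^2\\
&\le\sum_{i\in S}e_i(t)+\sum_{i\in S}\E^Q\Big|\E^Q[\beta^i_t\,|\,\F^S_t]-\E^P[\beta^i_t\,|\,\F^S_t]\Big|^2 .
\end{align*}
For $i\in S$, the variable $\beta^i_t$ is $\F^{S\cup N_i}_t$-measurable and bounded by $M$. Apply Pinsker's inequality to the conditional laws of the paths in $S\cup N_i$ given $\F^S_t$, and then use the chain rule for entropy. This gives
\begin{equation}\label{eq:hierarchy}
h_S'\le\sum_{i\in S}e_i+2M^2\sum_{i\in S}\big(h_{S\cup N_i}-h_S\big).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We next construct an additive supersolution. Let $y_1,\dots,y_n\ge0$ solve
\[
y_i'=e_i+2M^2\sum_{j\in N_i}y_j,\qquad
y_i(0)=\E^Q\,H\big(Q(X^i_0\in\cdot\,|\,X^1_0,\dots,X^{i-1}_0)\,\big|\,\lambda\big),
\]
and set $y_S=\sum_{i\in S}y_i$. By the chain rule, $y_{[n]}(0)=H(Q_0\,|\,\lambda^{\otimes n})$. The chain rule also gives $h_S(0)\le y_S(0)$, because by convexity the entropy of a conditional law decreases on average when we condition on fewer variables. Since $y_{S\cup N_i}-y_S\le\sum_{j\in N_i}y_j$, the functions $y_S$ satisfy \eqref{eq:hierarchy} with the inequality reversed.

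We claim that $h_S\le y_S$, and we use downward induction on $|S|$. Suppose the claim holds for all strict supersets of $S$, which is vacuous for $S=[n]$. Then
\[
(h_S-y_S)'\le-2M^2\,\#\{i\in S:N_i\not\subset S\}\,(h_S-y_S),
\]
and the claim for $S$ follows from $h_S(0)\le y_S(0)$.

Finally, each $j$ belongs to at most $k$ of the sets $N_i$. Hence $y_{[n]}'\le\sum_ie_i+\kappa y_{[n]}$. Gronwall's inequality and $\sum_ih_{\{i\}}\le y_{[n]}$ give \eqref{eq:entropy}. The last assertion follows from \eqref{eq:girsanov}.
\end{proof}

\subsection{Proof of Theorem \ref{th:LLN}}

Under $\PP^{\bm\alpha}$ the drifts also depend on $\mu^n$, so Theorem \ref{th:entropy} does not apply directly. We freeze this dependence.

\smallskip\noindent\textbf{Step 1.} For $\nu\in\CP$, let $P^\nu$ have initial law $\lambda^{\otimes n}$ and drifts $b(t,X^i_t,\nu_t,\alpha^i(t,\bm X))$. Set $\Phi(\nu)_t=\frac1n\sum_iP^\nu\circ(X^i_t)^{-1}$. Theorem \ref{th:entropy}, \eqref{eq:pinsker}, and convexity give
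\[
\W(\Phi(\nu')_t,\Phi(\nu)_t)^2\le\frac{L^2}2\int_0^te^{\kappa(t-s)}\W(\nu'_s,\nu_s)^2\,ds .
\]
An iterate of $\Phi$ is therefore a contraction of the complete space $\CP$. Let $m=m^{\bm\alpha}$ be the unique fixed point, and let $P=P^m$. Note that $\int|x|\,m_t(dx)\le C$.

\smallskip\noindent\textbf{Step 2.} We may assume $H(Q\,|\,\PP^{\bm\alpha})<\infty$. Set $D(t)=\E^Q[\W(\mu^n_t,m_t)^2]$, and fix $t$. For an integer $R$, partition $[-R,R)^d$ into $N=(2R^2)^d$ cubes of side $1/R$, and let $E_0$ be the complement of their union. Let $I$ be the vector of masses which $\mu^n_t$ assigns to the cubes. It takes at most $(n+1)^N$ values. Write $q_\iota=Q(I=\iota)$ and, when $q_\iota>0$, write $Q_\iota=Q(\,\cdot\,|\,I=\iota)$.

On $\{I=\iota\}$, the measures $\mu^n_t$ and $\frac1n\sum_iQ_\iota\circ(X^i_t)^{-1}$ give the same mass to every cell. Moreover $m_t=\frac1n\sum_iP\circ(X^i_t)^{-1}$ and $m_t(E_0)\le C/R$. By \eqref{eq:partition}, \eqref{eq:pinsker}, and convexity,
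\begin{equation}\label{eq:D1}
D(t)\le\frac C{R^2}+\sum_\iota q_\iota\,\frac1n\sum_{i=1}^nH\big((Q_\iota)^i_{[t]}\,\big|\,P^i_{[t]}\big).
\end{equation}
The cost of conditioning is the Shannon entropy of $I$:
\begin{equation}\label{eq:D2}
\sum_\iota q_\iota H(Q_\iota\,|\,\PP^{\bm\alpha})=H(Q\,|\,\PP^{\bm\alpha})-\sum_\iota q_\iota\log q_\iota\le H(Q\,|\,\PP^{\bm\alpha})+N\log(n+1).
\end{equation}
Let $v^\iota$ be the difference between the drifts of $Q_\iota$ and $\PP^{\bm\alpha}$. The difference $u^\iota$ between the drifts of $Q_\iota$ and $P$ then satisfies
\[
|u^\iota_s|^2\le2nL^2\W(\mu^n_s,m_s)^2+2|v^\iota_s|^2 .
\]
Theorem \ref{th:entropy} and \eqref{eq:girsanov} yield
\[
\sum_iH\big((Q_\iota)^i_{[t]}\,\big|\,P^i_{[t]}\big)\le4e^{\kappa t}H(Q_\iota\,|\,\PP^{\bm\alpha})+2nL^2\int_0^te^{\kappa(t-s)}\E^{Q_\iota}[\W(\mu^n_s,m_s)^2]\,ds .
\]
Averaging over $\iota$ removes the conditioning from the last term. With \eqref{eq:D1} and \eqref{eq:D2}, we obtain
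\[
D(t)\le\frac C{R^2}+4e^{\kappa t}\,\frac{H(Q\,|\,\PP^{\bm\alpha})+N\log(n+1)}n+2L^2\int_0^te^{\kappa(t-s)}D(s)\,ds .
\]
Choose $R=\lceil n^{1/(2d+4)}\rceil$, so that $R^{-2}$ and $N\log(n+1)/n$ are both at most $Cn^{-1/(d+2)}$. Gronwall's inequality, applied to $e^{-\kappa t}D(t)$, gives \eqref{eq:LLN}. \qed

\section{Identification of the limits}\label{se:limits}

For a semi-Markov $\beta$, define the controls
\[
\widehat\beta^{n,i}(t,\bm x)=\beta\Big(t,x^i_t,\Big(\frac1n\sum_j\delta_{x^j_s}\Big)_{s\in[0,T]}\Big).
\]
The proof of the main theorem of \cite{L20} establishes the following statement, in which the Nash property plays no role. See Lemma 5.1, Theorem 5.4, Lemma 5.5, Proposition 5.6 and Proposition 3.7 there.

\begin{proposition}[\cite{L20}]\label{pr:lacker}
Let $\bm\alpha^n$ be arbitrary vectors of controls. The laws of the $X^i$ under $\PP^{\bm\alpha^n}$, for $i\le n$ and $n\ge1$, form a tight family, and $\mu^n[\bm\alpha^n]$ is tight. Suppose that, along a subsequence, $\mu^n[\bm\alpha^n]\to\mu$ in law and $\frac1n\sum_iJ^n_i(\bm\alpha^n)\to V$. Then:
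\begin{enumerate}[(i)]
\item Along this subsequence, $\frac1n\sum_iJ^n_i(\widehat\beta^{n,i},\bm\alpha^{n,-i})\to J_\mu(\beta)$ for each continuous semi-Markov $\beta$.
\item If $V\ge J_\mu(\beta)$ for each continuous semi-Markov $\beta$, then $\mu$ is a weak MFE.
\end{enumerate}
\end{proposition}

The deviations $\widehat\beta^{n,i}$ require full observation. In each regime we replace them by admissible ones. Fix an equilibrium sequence and a subsequence as in the proposition.

\subsection{Proof of Theorem \ref{th:sparse}(a)}

Take $Q=\PP^{\bm\alpha^n}$ in \eqref{eq:LLN}. By \eqref{eq:sparse}, the right-hand side tends to zero. Hence $\mu_t$ is deterministic for each $t$, and by continuity $\mu$ is a.s.\ equal to a deterministic flow $m$.

Given a continuous semi-Markov $\beta$, the function $\beta_m(t,x)=\beta(t,x,m)$ is again continuous and semi-Markov, and $J_m(\beta_m)=J_m(\beta)$. The deviation $\widehat\beta_m^{n,i}$ uses only the player's own state, so it belongs to $\A_i(G_n)$. The Nash property and (i) give $V\ge J_m(\beta)$. By (ii), $m$ is a strong MFE. \qed

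\subsection{Proof of Theorem \ref{th:dense}(a)}

We need only that $\rho_n:=\rho(G_n)\to0$. Player $i$ can observe the flow $\nu^i_t=\sum_j\mathsf P_{ij}\delta_{X^j_t}$. We claim that
\begin{equation}\label{eq:sample}
\frac1n\sum_{i=1}^n\E^{\PP^{\bm\alpha^n}}\sup_{t\le T}\W(\nu^i_t,\mu^n_t)\to0 .
\end{equation}
Fix $\delta>0$. By tightness, $\C^d$ can be partitioned into sets $E_1,\dots,E_N$ of diameter at most $\delta$ and a remainder $E_0$ such that $\PP^{\bm\alpha^n}(X^j\in E_0)\le\delta$ for all $n$ and $j$. For each cell $E$, the vector $w=(1_E(X^j))_{j\le n}$ satisfies $\frac1n\sum_i|((\mathsf P-\Pi)w)_i|\le\rho_n$. Applying \eqref{eq:partition} on path space, we bound the left-hand side of \eqref{eq:sample} by $2\delta+(N+1)\rho_n$. This proves the claim.

Fix a continuous semi-Markov $\beta$. The control $\widetilde\beta^{n,i}=\beta(t,X^i_t,\nu^i)$ belongs to $\A_i(G_n)$. Let $\Delta^i_tb$ and $\Delta^i_tf$ be the changes in $b(t,X^i_t,\mu^n_t,\cdot)$ and $f(t,X^i_t,\mu^n_t,\cdot)$ when $\widehat\beta^{n,i}$ is replaced by $\widetilde\beta^{n,i}$. Set
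\[
\Xi^i=\int_0^T\big(|\Delta^i_tb|^2+|\Delta^i_tf|\big)\,dt .
\]
These variables are uniformly bounded. By \eqref{eq:sample}, tightness, and the continuity of $\beta$, $b$ and $f$, we have $\frac1n\sum_i\E^{\PP^{\bm\alpha^n}}\Xi^i\to0$.

Let $Q^i$ be the law of the states under $(\widehat\beta^{n,i},\bm\alpha^{n,-i})$. Its density with respect to $\PP^{\bm\alpha^n}$ has second moment at most $e^{4M^2T}$. By the Cauchy--Schwarz inequality, $\frac1n\sum_i\E^{Q^i}\Xi^i\to0$ as well. From \eqref{eq:girsanov} and \eqref{eq:pinsker},
\[
\big|J^n_i(\widetilde\beta^{n,i},\bm\alpha^{n,-i})-J^n_i(\widehat\beta^{n,i},\bm\alpha^{n,-i})\big|\le C\big(\E^{Q^i}\Xi^i\big)^{1/2}.
\]
Thus (i) also holds with $\widetilde\beta^{n,i}$ in place of $\widehat\beta^{n,i}$. The Nash property gives $V\ge J_\mu(\beta)$, and (ii) completes the proof. \qed

\section{Tossing a common coin}\label{se:coin}

\begin{proposition}\label{pr:coin}
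Suppose Assumptions \ref{as:A} and \ref{as:B} and condition \eqref{eq:dense} hold. There are $\theta_n\to0$ and $\delta_n\to0$ with the following property. For each $t_0\in[0,T-\theta_n]$ there is a protocol which specifies, for each player $i$, her actions on $[t_0,t_0+\theta_n]$ and an output $S_i$. Both are nonanticipative functions of the paths indexed by $N_i\cup\{i\}$ on this interval. If everyone follows the protocol, then from every configuration at time $t_0$,
\[
\Big|\PP(S_1=\dots=S_n=s)-\frac12\Big|\le\delta_n,\qquad s=\pm1 .
\]
\end{proposition}

The rest of this section is the proof. We take $n$ large. All terms $o(1)$ and $O(\cdot)$ are bounded by deterministic quantities, uniformly in $t_0$, the starting configuration, the player, and the round. For $v\in\R^n$, write $\bar v=\frac1n\sum_iv_i$ and $\|v\|^2=\frac1n\sum_iv_i^2$.

\subsection{The protocol}

By Assumption \ref{as:B} we may write
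\[
e\cdot b(t,x,m,a^\pm)=b_0(t,x,m)\pm c\,\chi(t,x,m),\qquad1\le\chi\le\Gamma:=M/c,
\]
with $b_0$ and $\chi$ Lipschitz. Set $\rho=\rho(G_n)$ and
\[
K=(\rho^2\log n)^{-1/2},\qquad\tau=\frac1{K\log n},\qquad\sigma=\frac1{c\sqrt{2\tau}},\qquad R=\lceil\log_2n\rceil .
\]
Then $K\to\infty$, $K\le\sqrt n$, and $\sigma^2\rho^2=1/(2c^2K)$. Let $\psi(z)=\max(-1,\min(1,4z))$. For a path $x$ and an interval $I=[t,t']$, define
\[
I[x]=e\cdot\big(2x_{(t+t')/2}-x_t-x_{t'}\big).
\]
This is the increment of $e\cdot x$ over the first half of $I$ minus its increment over the second half.

The protocol opens with an interval $I_*$ of length $n^{-2}$, during which everyone plays $a^+$. Player $j$ receives the sign $s_j=\sgn I_*[X^j]$, which her observers also see. There follow consecutive rounds $I_0,\dots,I_{3R+1}$, each of length $2\tau$. The total length is $\theta_n=n^{-2}+2\tau(3R+2)=O(1/K)$.

In round $\ell$, player $j$ holds a message $r_j(\ell)\in[-1,1]$, with $r_j(0)=0$. She plays $a^+$ for the first $(1+s_jr_j(\ell))\tau/2$ units of time of the first half of the round, and for the first $(1-s_jr_j(\ell))\tau/2$ units of the second half. Otherwise she plays $a^-$. Her observers read
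\[
y_j(\ell)=\frac{s_j\,I_\ell[X^j]}{2c\tau},
\]
and the messages are updated by
\[
z(\ell)=\mathsf Py(\ell),\qquad r_i(\ell+1)=\psi(z_i(\ell)).
\]
The outputs are
\[
S_i=\sgn\sum_{\ell=2R+2}^{3R+1}z_i(\ell).
\]
Each player uses only paths which she observes. The drifts for $a^\pm$ are Lipschitz, and the actions in a round are determined before it starts. Therefore, given $s=(s_j)$ and the configuration at the end of $I_*$, the states during the rounds are a well-defined function of the driving paths $W^j$, for all continuous $W^j$.

\subsection{Fairness}

Remove all drifts during $I_*$. By \eqref{eq:girsanov} and \eqref{eq:pinsker}, this changes the law by $O(n^{-1/2})$ in total variation. The vector $s$ is then uniform on $\{\pm1\}^n$. It is independent of the configuration at the end of $I_*$ and of the later Brownian increments.

Replace $s$ by $-s$, keeping this configuration and these increments fixed. By induction on the rounds, $r$, $y$ and $z$ all change sign, while the products $s_jr_j$, and hence the states, are unchanged. Thus all of the outputs change sign, and the two unanimous outcomes are equally likely.

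It remains to prove that, conditionally on everything up to the end of $I_*$, the outputs are unanimous and nonzero with probability $1-o(1)$.

\subsection{The noise}

The variables $\zeta_j(\ell)=s_jI_\ell[W^j]/\sqrt{2\tau}$ are independent standard Gaussians, and the noise contributes $\sigma\zeta_j(\ell)$ to $y_j(\ell)$. We single out
\[
u=\sigma\bar\zeta(0)\sim N(0,\sigma^2/n).
\]
Let $h$ be the tent function which has slope $1$ on the first half of $I_0$, has slope $-1$ on the second half, and vanishes elsewhere. Write
\[
W^j=\widetilde W^j+u\,c\,s_j\,h\,e .
\]
This is the orthogonal decomposition of the noise along the Cameron--Martin direction $(s_jhe)_{j\le n}$. In particular, $u$ is independent of $\widetilde W$.

Let $p_j(\ell)=y_j(\ell)-\sigma\zeta_j(\ell)$ for $\ell\ge1$, and let $p_j(0)=y_j(0)-\sigma\zeta_j(0)+u$. Then
\begin{equation}\label{eq:z}
z(\ell)=\mathsf Pp(\ell)+\eta(\ell),\qquad
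\eta(0)=\sigma(\mathsf P-\Pi)\zeta(0),\quad\eta(\ell)=\sigma\mathsf P\zeta(\ell)\ \ (\ell\ge1).
\end{equation}
All of the $\eta(\ell)$ are functions of $\widetilde W$.

\begin{lemma}\label{le:noise}
There is $\varepsilon=\varepsilon_n\to0$ such that, with probability $1-o(1)$, we have $|u|\le\varepsilon$ and the following hold for all $i$ and $\ell$:
\begin{enumerate}[(i)]
\item The oscillation of $\widetilde W^i$ on $I_\ell$ is at most $\varepsilon$.
\item $\|\eta(\ell)\|\le\varepsilon$ and $\sum_j\mathsf P_{ij}\eta_j(\ell)^2\le\varepsilon^2$.
\item $\big|\frac1R\sum_{\ell'=2R+2}^{3R+1}\eta_i(\ell')\big|\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(\log n)$ rounds. Since $\sigma^2\log n/n\to0$, a union bound shows that $\max_\ell|\sigma\bar\zeta(\ell)|\to0$ in probability. This covers $u$. Since $\tau\log n\to0$, a union bound also gives (i). By \eqref{eq:degree}, the Gaussian variable in (iii) has variance at most $\sigma^2\rho^2/R=o(1/\log n)$, which gives (iii).

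For (ii), it now suffices to treat $\sigma(\mathsf P-\Pi)\zeta(\ell)$. Let $w$ be a row of $\mathsf P$ or the uniform probability vector, so that $\max_jw_j\le\rho^2$. The function
\[
F(\zeta)=\Big(\sum_jw_j\big(\sigma(\mathsf P-\Pi)\zeta\big)_j^2\Big)^{1/2}
\]
has mean at most $\sigma\rho$ and Euclidean Lipschitz constant at most $\sigma\rho^2$. Gaussian concentration gives
\[
\PP(F>2\sigma\rho)\le e^{-1/(2\rho^2)}=n^{-K^2/2}.
\]
As $\sigma\rho\to0$ and $K\to\infty$, a union bound over $w$ and $\ell$ completes the proof.
\end{proof}

From now on, fix $\widetilde W$ satisfying (i)--(iii), and regard the evolution as a function of $u\in[-\varepsilon,\varepsilon]$. All states oscillate by $o(1)$ within a round, and hence so does $\mu^n$. Freeze the coefficients at the start of round $\ell$. The term $b_0$ then cancels between the two halves, and we find
\begin{equation}\label{eq:p}
p_j(\ell)=\chi_j(\ell)\,r_j(\ell)+o(1),\qquad\chi_j(\ell)\in[1,\Gamma].
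\end{equation}
In particular $p$ is bounded. By \eqref{eq:z},
\begin{equation}\label{eq:flat}
\|\mathsf Pp(\ell)-\bar p(\ell)\one\|=o(1),\qquad\|z(\ell)-\bar p(\ell)\one\|=o(1).
\end{equation}
It follows that
\begin{equation}\label{eq:mean}
\bar p(\ell+1)=\bar\chi(\ell+1)\,\psi(\bar p(\ell))+o(1).
\end{equation}

\subsection{Breaking the symmetry}

The error in \eqref{eq:mean} may be much larger than $u$, so this recursion alone does not show that $\bar p$ leaves a neighborhood of zero. We compare two evolutions instead.

\begin{lemma}\label{le:escape}
The set $U=\{u\in[-\varepsilon,\varepsilon]:|\bar p(\ell)|<1/8\text{ for all }\ell\le R\}$ has diameter at most $1/n$.
\end{lemma}

\begin{proof}
Take $u<u'$ in $U$, and let $\Delta$ denote the difference between the two evolutions. Let $\mathcal X_j(\ell)$ be the supremum of $|\Delta X^j|$ up to the end of round $\ell$. In round $\ell$, the two actions of player $j$ differ for a time $\tau|\Delta r_j(\ell)|$. The driving paths differ by at most $c\tau\Delta u$. The distance between the two empirical measures is at most $\frac1n\sum_j|\Delta X^j_t|$. Gronwall's inequality therefore gives
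\[
\|\mathcal X(\ell)\|\le C\tau\Big(\Delta u+\sum_{\ell'\le\ell}\|\Delta r(\ell')\|\Big).
\]
To compare the drift integrals in $p_j(\ell)$, first change the switching times along one of the two trajectories, and then change the trajectory. The first change contributes $\widetilde\chi_j(\ell)\Delta r_j(\ell)$, where $\widetilde\chi_j(\ell)\in[1,\Gamma]$ is an average of values of $\chi$. The second contributes $O(\mathcal X_j(\ell)+\|\mathcal X(\ell)\|)$. Hence $\|\Delta p(0)-\Delta u\,\one\|\le C\tau\Delta u$, and for $\ell\ge1$,
\begin{equation}\label{eq:diff}
\big\|\Delta p(\ell)-\widetilde\chi(\ell)\Delta r(\ell)\big\|\le C\tau\Big(\Delta u+\sum_{\ell'\le\ell}\|\Delta r(\ell')\|\Big),
\end{equation}
where the product is taken entrywise.

Set $D_\ell=\Delta\bar p(\ell)$. We have $D_0\ge\Delta u/2$. We prove by induction on $\ell\le R$ that
\begin{equation}\label{eq:cone}
\|\Delta p(\ell)\|\le3\Gamma D_\ell,\qquad\text{and }D_\ell\ge2D_{\ell-1}\text{ if }\ell\ge1 .
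\end{equation}
This is clear for $\ell=0$. Suppose it holds up to $\ell<R$. The two evolutions have the same $\eta$, so
\[
\|\Delta z(\ell)-D_\ell\one\|=\|(\mathsf P-\Pi)\Delta p(\ell)\|\le3\Gamma\rho D_\ell .
\]
By \eqref{eq:flat} and the definition of $U$, all but a fraction $o(1)$ of the players have $|z_j(\ell)|\le1/4$ in both evolutions. For them $\Delta r_j(\ell+1)=4\Delta z_j(\ell)$. For the others, $|\Delta r_j(\ell+1)|\le4|\Delta z_j(\ell)|$. Thus
\[
\|\Delta r(\ell+1)-4D_\ell\one\|=o(1)D_\ell .
\]
The same holds in the earlier rounds. Since the $D_{\ell'}$ grow geometrically, the right-hand side of \eqref{eq:diff} for round $\ell+1$ is $O(\tau)D_\ell$. We conclude that
\[
\|\Delta p(\ell+1)-4D_\ell\,\widetilde\chi(\ell+1)\|=o(1)D_\ell .
\]
This gives $D_{\ell+1}\ge(4-o(1))D_\ell$ and $\|\Delta p(\ell+1)\|\le(4\Gamma+o(1))D_\ell$, and \eqref{eq:cone} follows for $\ell+1$.

Finally, $2^{R-1}\Delta u\le D_R\le1/4$, so $\Delta u\le1/n$.
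\end{proof}

The density of $u$ is at most $\sqrt n/\sigma\le\sqrt n$, and $u$ is independent of $\widetilde W$. Hence $u\in U$ has conditional probability at most $n^{-1/2}$. If $|u|\le\varepsilon$ and $u\notin U$, then $S\bar p(\ell)\ge1/8$ for some sign $S$ and some $\ell\le R$. By \eqref{eq:mean}, we have $S\bar p(\ell+1)\ge1/4$, and then
\begin{equation}\label{eq:majority}
S\bar p(\ell')\ge1-o(1)\qquad\text{for all }\ell'\ge R+2 .
\end{equation}

\subsection{Unanimity}

Assume \eqref{eq:majority}. For $\ell\ge R+2$, let
\[
F_\ell=\{i:S(\mathsf Pp(\ell))_i<1/2\}.
\]
By \eqref{eq:flat}, $|F_\ell|=o(n)$. If $j\notin F_\ell$ and $|\eta_j(\ell)|\le1/4$, then $r_j(\ell+1)=S$, and so $Sp_j(\ell+1)\ge1-o(1)$ by \eqref{eq:p}. For every other $j$ we have $Sp_j(\ell+1)\ge-\Gamma-o(1)$. Lemma \ref{le:noise}(ii) and Markov's inequality give, for \emph{every} $i$,
\[
S(\mathsf Pp(\ell+1))_i\ge1-o(1)-(\Gamma+1)\big((\mathsf P1_{F_\ell})_i+16\varepsilon^2\big).
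\]
Since $\Pi1_{F_\ell}=o(1)$, each $i\in F_{\ell+1}$ satisfies $((\mathsf P-\Pi)1_{F_\ell})_i\ge1/(4\Gamma+4)$. Summing the squares, we get
\[
|F_{\ell+1}|\le(4\Gamma+4)^2\rho^2|F_\ell|\le\tfrac12|F_\ell| .
\]
Hence $F_\ell$ is empty for $\ell\ge2R+2$. By \eqref{eq:z} and Lemma \ref{le:noise}(iii), the average of $Sz_i(\ell)$ over the last $R$ rounds is at least $1/2-\varepsilon$ for every $i$. All outputs therefore equal $S$. This proves Proposition \ref{pr:coin}. \qed

\section{Construction of $n$-player equilibria}\label{se:converse}

This section proves part (b) of Theorems \ref{th:sparse} and \ref{th:dense}. Fix a weak MFE $\mu$, with control $\alpha^*$.

\subsection{Reduction to a finite signal}

A \emph{finite scheme} consists of the following objects:
\begin{itemize}
\item times $0=t_0<\dots<t_p=T$;
\item finite-valued random variables $\xi_0,\dots,\xi_{p-1}$, where $\xi_j$ is a function of $(\mu_s)_{s\le t_j}$;
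\item a control $\gamma(t,x,z)=\gamma_j(x,z_{\le j})$ for $t\in[t_j,t_{j+1})$, with each $\gamma_j$ continuous in $x$.
\end{itemize}
Here $z=(z_0,\dots,z_{p-1})$ ranges over the set $Z$ of values which $\xi=(\xi_0,\dots,\xi_{p-1})$ takes with positive probability. Let $\pi(z_j\,|\,z_{<j})$ denote the conditional laws of $\xi$.

For $z\in Z$, let $m^z$ be the flow of Theorem \ref{th:LLN} for the network with no edges and the controls $\gamma(t,X^i_t,z)$. It is the unique flow such that $m^z_t=P^{m^z,\gamma(\cdot,\cdot,z)}\circ X_t^{-1}$ for all $t$. Its restriction to $[0,t_{j+1}]$ depends only on $z_{\le j}$.

For a Borel control $\beta(t,x,z)$ which depends only on $z_{\le j}$ when $t<t_{j+1}$, set
\[
\widetilde J(\beta)=\E\big[j(m^\xi,\beta(\cdot,\cdot,\xi))\big],\qquad\widetilde V=\sup_\beta\widetilde J(\beta).
\]

\begin{lemma}\label{le:scheme}
There is a sequence of finite schemes along which $\E\sup_t\W(m^\xi_t,\mu_t)\to0$ and $\widetilde V-\widetilde J(\gamma)\to0$.
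\end{lemma}

\begin{proof}
Since $\mu$ is continuous and $\alpha^*$ is semi-Markov, $\alpha^*(t,x,\mu)$ is measurable with respect to the $\sigma$-field generated by the sets $[s,T]\times B\times E$, where $B\subset\R^d$ is Borel and $E\in\sigma(\mu_r:r\le s)$. It is therefore a limit, in measure under $dt\,\mu_t(dx)\,d\PP$, of $A$-valued simple functions built from finitely many such sets. Since $A$ is convex, the resulting functions of $x$ can in turn be approximated by continuous ones. We obtain finite schemes for which $\gamma(t,x,\xi)\to\alpha^*(t,x,\mu)$ in measure. In particular $\E\Delta\to0$, where
\[
\Delta=\int_0^T\!\!\int\big|b(t,x,\mu_t,\alpha^*(t,x,\mu))-b(t,x,\mu_t,\gamma(t,x,\xi))\big|^2\mu_t(dx)\,dt .
\]
Compare the laws $P^{\mu,\alpha^*}$ and $P^{m^\xi,\gamma(\cdot,\cdot,\xi)}$ up to time $t$, for a fixed realization of $\mu$. Their time-$t$ marginals are $\mu_t$ and $m^\xi_t$. By \eqref{eq:girsanov}, their relative entropy is at most
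\[
\Delta+L^2\int_0^t\W(\mu_s,m^\xi_s)^2\,ds .
\]
Then \eqref{eq:pinsker} and Gronwall's inequality give $\sup_t\W(\mu_t,m^\xi_t)^2\le C\Delta$. The two path laws are also within $C\sqrt\Delta$ in total variation. As $f$ and $g$ are bounded and continuous, $\widetilde J(\gamma)\to J_\mu(\alpha^*)$.

For any $\beta$ as in the definition of $\widetilde V$, the control $\beta(t,x,\xi)$ is a semi-Markov function of $(t,x,\mu)$. The laws which it induces in the environments $\mu$ and $m^\xi$ are within $C\sqrt\Delta$ in total variation. They are tight uniformly in $\beta$, and $A$ is compact. Hence $\widetilde J(\beta)-J_\mu(\beta(\cdot,\cdot,\xi))\to0$ uniformly in $\beta$. The optimality of $\alpha^*$ gives $\limsup\widetilde V\le J_\mu(\alpha^*)$.
\end{proof}

By Lemma \ref{le:scheme} and a diagonal argument, Theorem \ref{th:dense}(b) follows from the next result.

\begin{proposition}\label{pr:implement}
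Under the hypotheses of Theorem \ref{th:dense}, fix a finite scheme. There are $\bm\alpha^n\in\prod_i\A_i(G_n)$ such that $\mu^n[\bm\alpha^n]\to m^\xi$ in law and
\[
\limsup_{n\to\infty}\max_{i\le n}\sup_\beta\big(J^n_i(\beta,\bm\alpha^{n,-i})-J^n_i(\bm\alpha^n)\big)\le\widetilde V-\widetilde J(\gamma),
\]
where the supremum is over all controls. If $\xi$ is deterministic, this holds for arbitrary networks and without Assumption \ref{as:B}.
\end{proposition}

If $\mu$ is a strong MFE, then $\xi$ is deterministic. The last sentence of the proposition therefore gives Theorem \ref{th:sparse}(b).

\subsection{Proof of Proposition \ref{pr:implement}}

\noindent\textbf{Step 1: The strategies.} Choose integers $q_n\to\infty$ with $q_n(\theta_n+\delta_n)\to0$, and set $t_j'=t_j+q_n\theta_n$. For large $n$ we have $t_j'<t_{j+1}$. On the \emph{tossing interval} $[t_j,t_j')$, the players run the protocol of Proposition \ref{pr:coin} $q_n$ times in succession.

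Player $i$ converts her $q_n$ outputs into a value $\xi^{n,i}_j$, by a rule common to all players. Given her earlier values, this rule takes values in the support of $\pi(\cdot\,|\,\xi^{n,i}_{<j})$. It maps $q_n$ independent fair signs to a law within $O(2^{-q_n})$ of $\pi(\cdot\,|\,\xi^{n,i}_{<j})$. On $[t_j',t_{j+1})$ she plays $\gamma_j(X^i_t,\xi^{n,i}_{\le j})$. This defines $\alpha^{n,i}\in\A_i(G_n)$.

If $\xi$ is deterministic, we omit the tosses and take $t_j'=t_j$ and $\xi^{n,i}=\xi$. The rest of the proof is unchanged.

We regard each $\xi^{n,i}$ as a function of the paths, whatever controls are in use. Let $\xi^n=\xi^{n,1}$, and let $E_n$ be the event that all of the $\xi^{n,i}$ coincide.

\smallskip\noindent\textbf{Step 2: A deviation does not affect the population.} Fix a player $i$ and a control $\beta$, both of which may depend on $n$. The estimates below are uniform in this choice. Let $\widetilde\PP$ be the law under which the other players follow $\bm\alpha^n$, while player $i$ follows the protocol on the tossing intervals and has drift
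\[
b(t,X^i_t,m^{\xi^n}_t,\beta(t,\bm X))
\]
outside of them. This drift is nonanticipative, because $\xi^n_{\le j}$ is known at time $t_j'$.

Under $\widetilde\PP$, Proposition \ref{pr:coin} applies to every toss, conditionally on the past. Writing $\F_t=\F^{[n]}_t$, we obtain
\begin{equation}\label{eq:signal}
\widetilde\PP(E_n)\to1,\qquad\widetilde\PP(\xi^n_j=z_j\,|\,\F_{t_j})=\pi(z_j\,|\,\xi^n_{<j})+o(1).
\end{equation}
For $z\in Z$, the event $E_n\cap\{\xi^n=z\}$ thus has probability bounded away from zero. Let $Q^z$ be $\widetilde\PP$ conditioned on this event, and let $\PP^z$ be the law when every player $l$ uses the control $\gamma(t,X^l_t,z)$. On this event, the drifts of $\widetilde\PP$ and $\PP^z$ differ only for player $i$ or on the tossing intervals. By \eqref{eq:girsanov},
\[
H(Q^z\,|\,\PP^z)\le2H(Q^z\,|\,\widetilde\PP)+4M^2(T+np\,q_n\theta_n)=o(n).
\]
Theorem \ref{th:LLN} with $k=0$ now shows that
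\begin{equation}\label{eq:follow}
\widetilde\E\big[\W(\mu^n_t,m^{\xi^n}_t)^2\big]\to0\qquad\text{for each }t .
\end{equation}
Using \eqref{eq:girsanov} again,
\[
H\big(\widetilde\PP\,\big|\,\PP^{(\beta,\bm\alpha^{n,-i})}\big)\le2M^2p\,q_n\theta_n+\frac{L^2}2\int_0^T\widetilde\E\big[\W(\mu^n_t,m^{\xi^n}_t)^2\big]\,dt\to0 .
\]
These two laws therefore merge in total variation. Taking $\beta=\alpha^{n,i}$, we deduce from \eqref{eq:signal}, \eqref{eq:follow} and tightness that $\mu^n[\bm\alpha^n]\to m^\xi$ in law. For general $\beta$, the continuity of $f$ and $g$ gives
\begin{equation}\label{eq:payoff}
J^n_i(\beta,\bm\alpha^{n,-i})=\widetilde\E\left[\sum_{j=0}^{p-1}\int_{t_j'}^{t_{j+1}}f(t,X^i_t,m^{\xi^n}_t,\beta(t,\bm X))\,dt+g(X^i_T,m^{\xi^n}_T)\right]+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 3: Dynamic programming.} We use a standard fact about control problems with unit volatility and with bounded continuous drift, running reward and terminal reward; see \cite{Krylov}. The value function $w$ is bounded and continuous. Along any controlled process, in any filtration, $w(t,X_t)$ plus the accumulated reward is a supermartingale. There is a Borel feedback which makes it a martingale from every initial state. Indeed, $w$ solves the HJB equation in $W^{1,2}_{r,\mathrm{loc}}$ before the terminal time, for every finite $r$, and the It\^o--Krylov formula applies.

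Define functions $v_j$ and $w_j$ by backward recursion, starting from $v_p(x,z)=g(x,m^z_T)$. Let $w_j(\cdot,\cdot,z_{\le j})$ be the value function on $[t_j,t_{j+1}]$ for the drift $b(t,x,m^z_t,a)$, the running reward $f(t,x,m^z_t,a)$, and the terminal reward $v_{j+1}(\cdot,z_{\le j})$. Then set
\[
v_j(x,z_{<j})=\sum_{z_j}\pi(z_j\,|\,z_{<j})\,w_j(t_j,x,z_{\le j}).
\]
Concatenating the optimal feedbacks shows that $\int v_0\,d\lambda\le\widetilde V$. For each $j$,
\begin{align*}
\widetilde\E\bigg[\int_{t_j'}^{t_{j+1}}f(t,X^i_t,m^{\xi^n}_t,\beta(t,\bm X))\,dt+v_{j+1}(X^i_{t_{j+1}},\xi^n_{\le j})\bigg]
&\le\widetilde\E\big[w_j(t_j',X^i_{t_j'},\xi^n_{\le j})\big]\\
&=\widetilde\E\big[w_j(t_j,X^i_{t_j},\xi^n_{\le j})\big]+o(1)\\
&=\widetilde\E\big[v_j(X^i_{t_j},\xi^n_{<j})\big]+o(1).
\end{align*}
The first line is the supermartingale property. The second uses the continuity of $w_j$, tightness, and $t_j'-t_j\to0$. The third uses \eqref{eq:signal}. Summing over $j$ and recalling \eqref{eq:payoff}, we get
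\[
J^n_i(\beta,\bm\alpha^{n,-i})\le\widetilde V+o(1).
\]

Finally, take $\beta=\alpha^{n,i}$. Since $\widetilde\PP(E_n)\to1$, we may replace $\xi^{n,i}$ by $\xi^n$ in the control of player $i$, at a cost of $o(1)$ in total variation and in \eqref{eq:payoff}. Repeat the recursion with the action fixed to be $\gamma_j(x,z_{\le j})$. This is a control problem with a single action and continuous coefficients, so the supermartingale is a martingale and the inequality above becomes an equality. We obtain $J^n_i(\bm\alpha^n)=\widetilde J(\gamma)+o(1)$, uniformly in $i$. This completes the proof. \qed

\end{document}
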